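\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\def\mn{\medskip\noindent}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}
\title{A short proof of the coalescent limit for a population with recurrent selective sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durrett and Schweinsberg showed that, in a Moran population with recurrent strongly beneficial mutations, the genealogy at a linked neutral site converges to a coalescent with multiple collisions. Their proof depends on a long analysis of ancestral lines during one sweep, carried out in a companion paper. We give a short, self-contained proof of the same theorem. The argument runs forwards in time. If $q$ is the frequency of the favorable allele, $s$ its advantage, $r$ the recombination probability, and $U$ the vector of neutral family frequencies among its carriers, then $q^{r/s}U$ is almost constant during a sweep. Comparing its values at the two ends of the sweep determines the genealogy of samples of all sizes at once.
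\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of Durrett and Schweinsberg (2005). The setting is the model of Moran (1958) for a population of $2N$ chromosomes. Without selection, and with time measured in units of $N$, the ancestral lines of a sample merge in pairs according to the coalescent of Kingman (1982). A beneficial mutation that spreads through the population carries along the genetic material near it, as Maynard Smith and Haigh (1974) observed, and so can make many lines merge almost simultaneously. Gillespie (2000) proposed a model in which such selective sweeps recur at Poisson times. Durrett and Schweinsberg (2005) proved that if mutations arrive at a rate of order $1/N$ and recombination probabilities are of order $1/\log N$, then the genealogy converges to one of the coalescents with multiple collisions of Pitman (1999) and Sagitov (1999).

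The difficulty lies in describing one sweep. For this, Durrett and Schweinsberg quote Theorem 1.1 of Schweinsberg and Durrett (2005), which says that the sampled lines descend from the original mutant approximately independently, each with probability $(2N)^{-r/s}$, and that the remaining lines stay distinct. Its proof conditions on fixation and follows lines backwards. Separate estimates are needed for the escape of a line from the favorable background, for its return, for coalescence in each background, for coalescence followed by escape, and for the dependence among $n$ lines. Etheridge, Pfaffelhuber, and Wakolbinger (2006) developed the backward approach for a diffusion model, and Ewing, Hermisson, Pfaffelhuber, and Rudolf (2011) gave a first-order argument in that model for one and two lines, using Green functions. These diffusion results let $N \to \infty$ before the selection becomes strong, so they do not directly apply to the Moran model with fixed $s$.

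We will not follow any line through a sweep. Instead, we give all chromosomes different neutral labels when the mutation appears. Let $q$ be the frequency of the favorable allele, let $U$ be the vector of label frequencies among its carriers, and let $W$ be the corresponding vector for the whole population. To see the idea, ignore fluctuations. Then $q' = sq(1-q)$ and $U' = r(W-U)$, so
\begin{equation}
(q^{r/s}U)' = r q^{r/s}(W - qU).
\label{idea}
\end{equation}
The vector $W - qU$ counts the labels on chromosomes without the favorable allele. No label becomes common there, so this vector is small in the Euclidean norm. Hence $q^{r/s}U$ hardly moves. It starts with the single nonzero coordinate $(2N)^{-r/s}$, and at fixation it equals $W$. The Euclidean norm is also the right one for sampling, because the sum of the squared frequencies is the chance that two independent draws have the same label. Making this rigorous takes two drift computations and a bound on the expected time spent at each frequency. There is no conditioning on fixation, no branching process approximation, and no law of large numbers for the length of the sweep. We obtain the convergence theorem under its original hypotheses. We do not reprove the error bounds or the second-order approximation found in the two 2005 papers, which are separate results.

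Several ingredients come from earlier work. Following neutral frequencies within each background goes back to Maynard Smith and Haigh (1974) and Ohta and Kimura (1975), and the exponent $r/s$ is familiar from Stephan, Wiehe, and Lenz (1992) and Barton (1998). Smadi (2015) gave a semimartingale decomposition of these frequencies in a birth and death model with competition, although for recombination of the order considered here she used backward genealogical estimates. The closest mechanism that we know of is in Coron and H\'enard (2026), who study genetic contributions in a biparental Moran model with infinite selection. They multiply a difference of class averages by a function of the number of mutants, and show that the resulting martingale is nearly constant once that number is large. Cutting off the start of the sweep at a level $J$ is a device used by Schweinsberg and Durrett (2005). The occupation time bound in Lemma \ref{occlem} and the comparison with instantaneous sweeps in section 4 are taken from Durrett and Schweinsberg (2005), and we include short proofs of both.

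In section 2, we define the model and state the results. In section 3, we prove the result for a single mutation. In section 4, we deduce the convergence theorem.

\section{Convergence to a $\Lambda$-coalescent}

We describe one mutation in subsection 2.1 and repeated mutations in subsection 2.2. The theorem is stated in subsection 2.3. Throughout, $M = 2N$, the sample size $n$ is fixed, and limits are taken as $N \to \infty$.

\subsection{The population after one beneficial mutation}

Let $s, r \in [0,1]$. Each of $M$ chromosomes carries either $B$ or $b$ at a selected site, and initially exactly one carries $B$. At rate one, each chromosome is proposed for replacement by the offspring of a parent drawn uniformly from all $M$ chromosomes. A proposal to replace a $B$ by a $b$ is rejected with probability $s$, and all other proposals are accepted. The offspring copies its parent at the selected site. At the neutral site it copies the same parent with probability $1-r$. With probability $r$ it is a recombinant, and copies a second, independently and uniformly drawn, chromosome.

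Write $X(t)$ for the number of $B$ chromosomes and $\tau$ for the time at which $X$ hits $\{0,M\}$. Let $F = \{X(\tau) = M\}$ be the event of fixation. Label the initial chromosomes $1, \dots, M$, giving the mutant label $1$, and let labels be inherited with the neutral site. Thus two chromosomes share a label exactly when their neutral sites have the same ancestor at time zero. Let $W(t) \in \R^M$ be the vector of label frequencies. We denote the standard basis of $\R^M$ by $e_1, \dots, e_M$ and the Euclidean norm by $\|\cdot\|$.

\begin{Prop}
Let $s$ and $r$ depend on $N$ in such a way that $s \to s_* \in [0,1]$ and $r \log M \to \beta \in [0,\infty)$. Put $p = e^{-\beta/s_*}$ if $s_* > 0$, and $p = 0$ otherwise. Then $P(F) \to s_*$, and
$$\|W(\tau) - p 1_F e_1\| \to 0 \quad \mbox{in probability.}$$
\label{sweepprop}
\end{Prop}

\subsection{Repeated beneficial mutations}

Now identify the chromosome with $[-L,L]$, with the neutral site at $0$. Let $\mu_N$ be a finite measure on $[-L,L] \times [0,1]$, and let $r_N : [-L,L] \to [0,1]$ be measurable. Mutations are proposed at the points $(t,x,s)$ of a Poisson process on $\R \times [-L,L] \times [0,1]$ with intensity $dt \times \mu_N$. Attach to each point an independent copy of the process in subsection 2.1, with parameters $s$ and $r_N(x)$ and a uniformly chosen mutant. If this copy has duration $\tau$, we call $[t, t+\tau]$ the interval of the proposal.

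As in Durrett and Schweinsberg (2005), a proposal is discarded if its time lies in the interval of an earlier proposal. During the interval of a retained proposal, the population follows the attached copy. At all other times it follows the neutral Moran model, in which every replacement is accepted.

Draw $n$ distinct chromosomes at random at time zero, and let ${\cal P}_n$ be the set of partitions of $\{1, \dots, n\}$. The ancestral process $\Psi_N$ takes values in ${\cal P}_n$, and $\Psi_N(t)$ groups the sampled chromosomes according to the ancestor of their neutral site at time $-Nt$. During neutral periods, two given lines merge at rate $N \cdot 2/M = 1$, so $\Psi_N$ then evolves as Kingman's coalescent.

\subsection{The convergence theorem}

For a finite measure $\Lambda$ on $[0,1]$, the ${\cal P}_n$-valued $\Lambda$-coalescent is the Markov chain, started from singletons, in which any given $k \geq 2$ out of $b$ blocks merge at rate $\int_0^1 p^{k-2}(1-p)^{b-k} \, \Lambda(dp)$. The following is Theorem 2.2 of Durrett and Schweinsberg (2005). They also assume that $r_N$ and $r$ vanish at $0$ and are monotone on each side of $0$, which will not be needed.

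\begin{Theo}
Suppose $N\mu_N$ converges weakly to a finite measure $\mu$ on $[-L,L] \times [0,1]$, and $(\log 2N) r_N$ converges uniformly to a continuous function $r : [-L,L] \to [0,\infty)$. Define a measure $\eta$ on $(0,1]$ by
$$\eta([y,1]) = \int_{-L}^L \int_0^1 s 1_{\{e^{-r(x)/s} \geq y\}} \, \mu(dx \times ds), \qquad 0 < y \leq 1,$$
and let $\Lambda(dp) = \delta_0(dp) + p^2 \eta(dp)$. Then $\Psi_N$ converges to the ${\cal P}_n$-valued $\Lambda$-coalescent in the sense of finite-dimensional distributions.
\label{mainth}
\end{Theo}

\section{Proof of the result for one mutation}

The labeled population of subsection 2.1 is a finite Markov chain. From any $k \in \{1, \dots, M-1\}$, the process $X$ jumps up at rate $k(M-k)/M$ and down at $1-s$ times this rate, so $E[\tau] < \infty$. For a real or vector valued function $f$ of the state, define its drift and its variance rate by
$$\A f = \sum (\mbox{rate}) \, \Delta f, \qquad \Gamma f = \sum (\mbox{rate}) \, \|\Delta f\|^2.$$
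The sums are over transitions out of the current state, and $\Delta f$ is the resulting change in $f$. We will use Dynkin's formula and the variance formula for its martingale: for stopping times $S \leq T \leq \tau$,
\begin{equation}
f(T) - f(S) = \int_S^T \A f \, dt + D, \qquad E[D] = 0, \qquad E\|D\|^2 = E \int_S^T \Gamma f \, dt.
\label{dynkin}
\end{equation}
All of the integrals that arise will be controlled by the first lemma.

\begin{Lemma}
We have $|P(F) - s| \leq 1/M$. For $1 \leq k < M$, the expected time that $X$ spends at $k$ is at most
$$\frac{M}{k(M-k)} = \frac{1}{k} + \frac{1}{M-k}.$$
\label{occlem}
\end{Lemma}

\begin{proof}
Let $h = P(F)$. Let $u_k$ be $k(M-k)/M$ times the expected time at $k$, and set $u_M = 0$. The expected numbers of jumps up and down from $k$ are $u_k$ and $(1-s)u_k$. The net number of crossings from $k$ to $k+1$ is $1_F$, and the number of jumps from $1$ to $0$ is $1 - 1_F$. Therefore $u_k - (1-s)u_{k+1} = h$ and $(1-s)u_1 = 1-h$, which give
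$$u_k = h \sum_{j=0}^{M-k-1} (1-s)^j \leq h \sum_{j=0}^{M-1} (1-s)^j = 1.$$
The last equality also shows that $h - s = h(1-s)^M \leq 1/M$.
\end{proof}

Put $q = X/M$. Summing over $k$ in Lemma \ref{occlem} gives
\begin{equation}
E[\tau] \leq 2(1 + \log M), \qquad E \int_0^{\tau} q(1-q) \, dt \leq 1.
\label{occ}
\end{equation}
Let $U$ and $V$ be the vectors of label frequencies among the $B$ and the $b$ chromosomes respectively, taken to be zero for an empty class. Define
$$Z = (1-q)V = W - qU.$$
All of these vectors have norm at most one. We first show that $Z$ stays small.

\begin{Lemma}
If $r \to 0$, then $\sup_{t \leq \tau} \|Z(t)\| \to 0$ in probability.
\label{Zlem}
\end{Lemma}

\begin{proof}
The vector $MZ$ counts the labels on $b$ chromosomes. These chromosomes die at total rate $M(1-q)$, and the label lost has law $V$. They are born at total rate $M(1-q)(1-sq) \leq M(1-q)$, and the label gained has law $(1-r)V + rW$. So, coordinate by coordinate,
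$$\A Z \leq r(1-q)(W - V) = rq(1-q)(U-V) \leq rq(1-q)U.$$
Transitions occur at rate at most $M$ and have $\|\Delta Z\|^2 \leq 2/M^2$. Since $Z$ has nonnegative coordinates and $Z \cdot U \leq 1$,
$$\A \|Z\|^2 = 2 Z \cdot \A Z + \Gamma Z \leq 2rq(1-q) + 2/M.$$
Also $\|Z(0)\|^2 \leq 1/M$. Let $T$ be the minimum of $\tau$ and the first time that $\|Z\| > \epsilon$. By (\ref{dynkin}) and (\ref{occ}),
\[
\epsilon^2 P\Big( \sup_{t \leq \tau} \|Z(t)\| > \epsilon \Big) \leq E\|Z(T)\|^2 \leq \frac{1}{M} + 2r + \frac{4(1 + \log M)}{M} \to 0. \qedhere
\]
\end{proof}

The next lemma is the precise form of (\ref{idea}).

\begin{Lemma}
Suppose $s > 0$ and $\gamma = r/s \leq 1$. Let $\Phi = q^{\gamma} U$, with $\Phi = 0$ when $X = 0$. There is an absolute constant $C$ such that, whenever $2 \leq X < M$,
$$\|\A \Phi\| \leq r\|Z\| + C/X, \qquad \Gamma \Phi \leq C/X.$$
\label{Philem}
\end{Lemma}

\begin{proof}
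Suppose $X = k$. Only three kinds of replacement change $q$ or $U$:
$$\begin{array}{lccc}
 & \mbox{rate} & \Delta X & \Delta U \\ \hline
B \mbox{ replaces } b \quad & k(1-q) & 1 & (e_j - U)/(k+1) \\
B \mbox{ replaces } B & kq & 0 & (e_j - e_i)/k \\
b \mbox{ replaces } B & (1-s)k(1-q) & -1 & (U - e_i)/(k-1)
\end{array}$$
Here $i$ is the label of the dying $B$, which has law $U$, and $j$ is the label of the newborn $B$, which has law $U + r(W-U)$. Averaging over $i$ and $j$ in the first line below, and using Taylor's theorem in the second, we get
\begin{align*}
\A U &= \Big( \frac{k(1-q)}{k+1} + q \Big) r(W-U) = r(W-U) + O(1/k), \\
\A q^{\gamma} &= k(1-q) q^{\gamma} \Big[ (1 + \tfrac1k)^{\gamma} - 1 + (1-s)\big( (1 - \tfrac1k)^{\gamma} - 1 \big) \Big] = r(1-q)q^{\gamma} + O(1/k).
\end{align*}
Vector errors are measured in $\|\cdot\|$, and the implied constants are absolute. The rates in the table add up to at most $2k$, and the jumps of both $q^{\gamma}$ and $U$ are $O(1/k)$. It follows that $\Gamma \Phi = O(1/k)$, and that the cross term $\sum (\mbox{rate}) \, \Delta q^{\gamma} \, \Delta U$ in the product rule is $O(1/k)$. Therefore
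\[
\A \Phi = r q^{\gamma} \big[ (1-q)U + W - U \big] + O(1/k) = r q^{\gamma} Z + O(1/k). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sweepprop}]
Lemma \ref{occlem} gives $P(F) \to s_*$. On $F^c$ we have $W(\tau) = Z(\tau)$, which is covered by Lemma \ref{Zlem}. This finishes the proof if $s_* = 0$, so it remains to consider the event $F$ when $s_* > 0$.

Let $J = \lceil \sqrt{\log M} \, \rceil$, so that $J \to \infty$ and $rJ \to 0$. Take $N$ large enough that $s > 0$, $\gamma \leq 1$, and $4J \leq M$. Define
$$S = \inf\{t : X(t) \in \{0, 2J\}\}, \qquad T = \inf\{t \geq S : X(t) \leq J \mbox{ or } X(t) = M\},$$
and let $H = \int_S^T dt/X$. Since $J < X < M$ on $[S,T)$, Lemma \ref{occlem} gives
$$E[H] \leq \sum_{k=J+1}^{M-1} \Big( \frac{1}{k^2} + \frac{1}{k(M-k)} \Big) \leq \frac{1}{J} + \frac{2(1 + \log M)}{M} \to 0.$$
By (\ref{dynkin}) and Lemma \ref{Philem},
$$\|\Phi(T) - \Phi(S)\| \leq r\tau \sup_{t \leq \tau} \|Z(t)\| + CH + \|D\|, \qquad E\|D\|^2 \leq C E[H].$$
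As $E[r\tau]$ is bounded by (\ref{occ}), Lemma \ref{Zlem} now shows that
\begin{equation}
\|\Phi(T) - \Phi(S)\| \to 0 \quad \mbox{in probability.}
\label{flat}
\end{equation}

We now identify $\Phi(S)$ and $\Phi(T)$. Recombinant $B$ chromosomes are born at rate $rX$. By Lemma \ref{occlem}, the probability that one is born by time $S$ is at most
$$r E \int_0^S X \, dt \leq r \sum_{k=1}^{2J-1} \frac{M}{M-k} \leq 4rJ \to 0.$$
By the gambler's ruin formula, the probability that $X$ falls to $J$ after reaching $2J$ is at most $(1-s)^J \to 0$. If $F$ occurs and these two events do not, then $X(S) = 2J$, $U(S) = e_1$, and $T = \tau$, so
$$\Phi(S) = (2J/M)^{r/s} e_1, \qquad \Phi(T) = W(\tau).$$
Since $(2J/M)^{r/s} \to e^{-\beta/s_*} = p$, the proposition follows from (\ref{flat}).
\end{proof}

\section{Proof of the convergence theorem}

We first translate Proposition \ref{sweepprop} into a statement about transition matrices on ${\cal P}_n$. For $p \in [0,1]$, let $Q_p$ be the matrix that marks each block independently with probability $p$ and merges the marked blocks. In particular, $Q_0$ is the identity matrix $I$. For a population of $M \geq n$ chromosomes with label frequencies $w$, let $R_w$ be the matrix that assigns chromosomes to the blocks by sampling without replacement and merges blocks that receive the same label.

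\begin{Lemma}
Let $A_N(x,s) = E[R_{W(\tau)}] - I$, where $W(\tau)$ is defined using the parameters $s$ and $r_N(x)$. Let $A(x,s) = s(Q_{e^{-r(x)/s}} - I)$ for $s > 0$, and let $A(x,0) = 0$. Under the assumptions of Theorem \ref{mainth}, the function $A$ is continuous and $A_N \to A$ uniformly on $[-L,L] \times [0,1]$.
\label{matlem}
\end{Lemma}

\begin{proof}
Sampling with and without replacement can be coupled to agree except with probability $\binom{n}{2}/M$. When sampling with replacement, the chance that two blocks share a label other than $1$ is at most $\binom{n}{2} \sum_{i \geq 2} w_i^2 \leq \binom{n}{2} \max_{i \geq 2} w_i$. The blocks with label $1$ can be coupled to equal the marked blocks except with probability $n|w_1 - p|$. So every entry of $R_w - Q_p$ has absolute value at most
\begin{equation}
n^2 \big( 1/M + \|w - pe_1\| \big).
\label{sample}
\end{equation}

Continuity of $A$ is clear where $s > 0$, and holds where $s = 0$ because the entries of $A(x,s)$ are bounded by $s$. Suppose $(x_N, s_N) \to (x,s)$. Then $r_N(x_N) \log M \to r(x)$, so Proposition \ref{sweepprop} applies with $s_* = s$ and $\beta = r(x)$. Using (\ref{sample}) with $p1_F$ in place of $p$, and bounded convergence, we get
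$$A_N(x_N,s_N) = P(F)(Q_p - I) + o(1) \to A(x,s).$$
Because the domain is compact, this implies uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Write the negative proposal times as $-Nt_i$, where $0 < t_1 < t_2 < \cdots$. Let $Nd_i$ and $w_i$ be the values of $\tau$ and $W(\tau)$ in the copy attached to the $i$th proposal. The $t_i$ form a Poisson process whose rate is the total mass of $N\mu_N$, which is at most some constant $c$. The marks $(d_i, w_i)$ are i.i.d.\ and independent of these times. By (\ref{occ}), we have $E[d_i] \leq \epsilon_N$, where $\epsilon_N = 2(1 + \log M)/N \to 0$.

Let $\Pi_N$ start from singletons, evolve as Kingman's coalescent between the $t_i$, and jump according to $R_{w_i}$ at time $t_i$. Writing $G$ for the generator of Kingman's coalescent, we see that $\Pi_N$ is a Markov chain with generator $G + \int A_N \, d(N\mu_N)$. By Lemma \ref{matlem} and weak convergence, this matrix converges to
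$$G + \int A \, d\mu = G + \int_0^1 (Q_p - I) \, \eta(dp).$$
Under the limit, any given $k \geq 2$ out of $b$ blocks merge at rate $1_{\{k=2\}} + \int p^k (1-p)^{b-k} \, \eta(dp)$, and there are no other transitions. This is the generator of the $\Lambda$-coalescent. Since ${\cal P}_n$ is finite, the finite-dimensional distributions of $\Pi_N$ converge to those of the $\Lambda$-coalescent.

It remains to compare $\Pi_N$ with $\Psi_N$ at fixed times $0 < u_1 < \dots < u_m = u$. Let $I_i = [t_i - d_i, t_i]$. Let $\Omega_N$ be the event that no $I_i$ contains any of $0, u_1, \dots, u_m$, or any point $t_j \leq u$ with $j < i$. The expected number of intervals covering a given $t \geq 0$ is at most $c \int_0^{\infty} P(d_1 \geq v) \, dv \leq c\epsilon_N$. Given $t_j$, the same bound holds for the number of $i > j$ with $t_j \in I_i$, because the marked Poisson process starts afresh at $t_j$. Therefore
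$$P(\Omega_N^c) \leq (m + 1 + cu) c \epsilon_N.$$

Condition on all of the $(t_i, d_i, w_i)$, and suppose $\Omega_N$ occurs. The intervals that meet $[0,u]$ are then disjoint, lie inside $(0,u)$, and belong to retained proposals. Outside them, $\Psi_N$ evolves as Kingman's coalescent. By exchangeability of the chromosomes, the ancestors of the blocks of $\Psi_N(t_i - d_i)$ are a uniform sample without replacement from the final population of the $i$th copy, whatever the path of $\Psi_N$ up to that time. Thus $\Psi_N$ crosses $I_i$ with transition matrix $R_{w_i}$. We may therefore couple $\Psi_N$ and $\Pi_N$ to agree at $u_1, \dots, u_m$ unless $\Pi_N$ has a Kingman merger inside one of these intervals. Such mergers occur at rate at most $\binom{n}{2}$, so the unconditional probability that the coupling fails is at most
$$P(\Omega_N^c) + \binom{n}{2} E \sum_{i : t_i \leq u} d_i \leq \Big( m + 1 + cu + \binom{n}{2} u \Big) c \epsilon_N \to 0.$$
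Hence $\Psi_N$ and $\Pi_N$ have the same limiting finite-dimensional distributions.
\end{proof}

\bigskip
\begin{center}
{\bf {\Large References}}
\end{center}

\mn N. H. Barton (1998). The effect of hitch-hiking on neutral genealogies. {\it Genet. Res.} {\bf 72}, 123--133.

\mn C. Coron and O. H\'enard (2026). Genetic weight of a mutant in a biparental Moran model with infinite selection. Preprint, arXiv:2610.41650.

\mn R. Durrett and J. Schweinsberg (2005). A coalescent model for the effect of advantageous mutations on the genealogy of a population. {\it Stochastic Process. Appl.} {\bf 115}, 1628--1657. arXiv:math/0411071.

\mn A. Etheridge, P. Pfaffelhuber, and A. Wakolbinger (2006). An approximate sampling formula under genetic hitchhiking. {\it Ann. Appl. Probab.} {\bf 16}, 685--729.

\mn G. Ewing, J. Hermisson, P. Pfaffelhuber, and J. Rudolf (2011). Selective sweeps for recessive alleles and for other modes of dominance. {\it J. Math. Biol.} {\bf 63}, 399--431.

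\mn J. H. Gillespie (2000). Genetic drift in an infinite population: the pseudohitchhiking model. {\it Genetics}, {\bf 155}, 909--919.

\mn J. F. C. Kingman (1982). The coalescent. {\it Stochastic Process. Appl.} {\bf 13}, 235--248.

\mn J. Maynard Smith and J. Haigh (1974). The hitch-hiking effect of a favourable gene. {\it Genet. Res.} {\bf 23}, 23--35.

\mn P. A. P. Moran (1958). Random processes in genetics. {\it Proc. Cambridge Philos. Soc.} {\bf 54}, 60--71.

\mn T. Ohta and M. Kimura (1975). The effect of selected linked locus on heterozygosity of neutral alleles (the hitch-hiking effect). {\it Genet. Res.} {\bf 25}, 313--326.

\mn J. Pitman (1999). Coalescents with multiple collisions. {\it Ann. Probab.} {\bf 27}, 1870--1902.

\mn S. Sagitov (1999). The general coalescent with asynchronous mergers of ancestral lines. {\it J. Appl. Probab.} {\bf 36}, 1116--1125.

\mn J. Schweinsberg and R. Durrett (2005). Random partitions approximating the coalescence of lineages during a selective sweep. {\it Ann. Appl. Probab.} {\bf 15}, 1591--1651.

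\mn C. Smadi (2015). An eco-evolutionary approach of adaptation and recombination in a large population of varying size. {\it Stochastic Process. Appl.} {\bf 125}, 2054--2095.

\mn W. Stephan, T. Wiehe, and M. W. Lenz (1992). The effect of strongly selected substitutions on neutral polymorphism: analytical results based on diffusion theory. {\it Theor. Popul. Biol.} {\bf 41}, 237--254.

\end{document}
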